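# Stabilisation of the twisted trace formula without cancellation of singularities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Our aim is a shorter proof of the theorem that concludes the work of Mœglin and Waldspurger [X, 8.1], namely

$$I_{\rm disc}(\omega,f)=\sum_{G'}i(\tilde G,G')\,S^{G'}_{\rm disc}(f^{G'}),\tag{1}$$

together with its refinement by infinitesimal characters and Hecke eigenvalues. We add no hypothesis on the twisted space, on $\omega$ or on $f$. Like [X], we start from Chapters I–IX and XI of [MW] and from the fundamental lemmas, of which the weighted one is now proved in [HD]. No result of [X] is quoted.

Everything turns on the local remainder

$$\mathcal R_M(\gamma,f)=I^{\mathcal E}_M(\gamma,f)-I_M(\gamma,f)$$

between endoscopic and invariant weighted orbital integrals. The method of [AC], [A3] and [X] first shows that its singularities cancel, so that it is the orbital integral of a function $\epsilon_M(f)$ on $\tilde M$. This function is put into the trace formula of $\tilde M$, and the resulting continuous spectrum is compared with the discrete spectrum of $\tilde G$. Constructing $\epsilon_M$ is the goal of [VIII] and [IX]. At finite places it exists only for $f$ vanishing near certain exceptional classes. Chapter X must remove this restriction, and must prove convergence estimates for $\epsilon_M$.

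We do without $\epsilon_M$. At one finite place we translate the test function by $a^n$, with $a$ central in $\tilde M$, and twist it by a generic character. The spectral side is then almost periodic in $n$. On the geometric side only boundedly many regular classes contribute, and their contribution tends to $0$. So both sides vanish. The remainder is only ever evaluated at regular points, and no condition at the exceptional classes arises. The same device replaces the study of the stable spectral side of the local trace formula, which we need for a single split $p$-adic case.

There are two smaller simplifications. The continuous spectrum is treated with the maps ${}^c\theta$ alone, without stabilising invariant weighted characters. The action of the adjoint group is handled by an argument on alcoves.

Several ideas are borrowed.

- From Arthur [A2, A3] come the identity for $L$-functions, the remark that the elliptic part of a unitary character is tempered, and the argument that a scalar is both real and imaginary.
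- From [X] come the change of field that multiplies one place, the twist that removes $\omega$, the averaging over the adjoint group, and the gluing of cocycles in §8. We prove again what we need.
- Moving a test function far along a split torus goes back to Flicker [F], Clozel [C] and Labesse [L]. We have not seen it used to replace cancellation of singularities.

The quoted results are listed in §2. The three identities between coefficients in 2.5 are stated in [MW] for weighted orbital integrals or over a number field. As [X] does, we apply them to other families and over a local field.

## 2. General notation and recollections

### 2.1 Notation

We follow [MW]. The field $F$ is a number field or a local field of characteristic $0$. A triple $(G,\tilde G,\mathbf a)$ has unitary character $\omega$. We call it *principal* if it is quasi-split with inner torsion and $\mathbf a=1$. We suppress $K$-spaces, auxiliary data, and tildes in indices. Measures on the spaces $\mathcal A_M$ come from one fixed invariant quadratic form.

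*Regular* means strongly regular in $\tilde G$. The *corank* of $\tilde M$ is $\dim\mathcal A_M^G$. We put $w(M)=|\tilde W^M|/|\tilde W^G|$ and $W(M)=N_{G(F)}(\tilde M)/M(F)$. Elements of $I(\tilde G)$ are identified with their $\omega$-orbital integrals, and $f_M$ is the constant term. Functions are $K$-finite at archimedean places. An *iterated datum* is obtained from $\tilde G$ by passing finitely many times to an elliptic endoscopic datum.

For families of maps indexed by Levi subspaces, and for distributions $X^L$, write

$$(A*B)^G_M=\sum_{L\supset M}A^L_M\circ B^G_L,\qquad (X*B)^G=\sum_L w(L)\,X^L\circ B^G_L .$$

Thus $J=I*\phi$, both for weighted orbital integrals and for the trace formula.

### 2.2 The induction

We argue within the induction of [VI, 1.1 and 5.8]. For a principal triple, all theorems are assumed for principal triples with smaller $\dim G_{SC}$. For any other triple, they are assumed for all triples with smaller $\dim G_{SC}$, and for principal triples of the same dimension. The results quoted below hold under these assumptions. We close the induction in 7.2.

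### 2.3 Local results

**(L1)** ([LTF, 2.12, 6.1], [IV], [XI].) The characters induced from elliptic representations of Levi subspaces, twisted by complex unramified characters, span the Grothendieck group. For $\psi\in I_{\rm cusp}(\tilde M)$ there is a unique $\Phi_M(\psi)\in I(\tilde G)$ with

$$\operatorname{tr}\operatorname{Ind}\tau\,(\Phi_M\psi)=\sum_{w\in W(M)}\operatorname{tr}\tau(w\psi)$$

for $\tau$ elliptic on $\tilde M$, and with trace zero on the elliptic characters induced from other classes of Levi subspaces. These elements span $I(\tilde G)$, and $\Phi_M(\psi)_M=\sum_w w\psi$. The stable analogue holds. Transfer of stable characters commutes with induction and preserves ellipticity. It vanishes on characters induced from a non-relevant Levi.

**(L2)** ([LTF, Appendix, §5].) Over a $p$-adic field, every orbital integral is a sum, over Levi subspaces $\tilde L$, of integrals over $i\mathcal A^*_{L,F}$ of induced elliptic characters against integrable densities.

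**(L3)** ([II], [III], [V, 1.11, 1.13].) For a principal triple, $\mathcal R_M=0$ and the stable weighted orbital integrals are stable. In general, $I_M$ and $I_M^{\mathcal E}$ satisfy the same descent and splitting formulas. By induction, $\mathcal R_M(\gamma,f)=0$ when $\gamma$ is regular and not elliptic in $\tilde M$. If all remainders vanish at regular elements, they vanish everywhere.

**(L4)** ([VIII, §§1–3, 4.1–4.3], [IX, §§5–7].) There are maps ${}^c\phi_M$, which preserve compact support, and ${}^c\theta_M:I(\tilde G)\to I_{ac}(\tilde M)$, with $\phi={}^c\theta*{}^c\phi$. The map ${}^c\theta$ has a stable version, which is stable, and an endoscopic version ${}^c\theta^{\mathcal E}$. Moreover:

- the values of ${}^c\theta$ and ${}^c\theta^{\mathcal E}$ are Schwartz functions, and the two maps satisfy the same descent formula;
- $(I*{}^c\theta)_M(\gamma,f)$ and $(I^{\mathcal E}*{}^c\theta^{\mathcal E})_M(\gamma,f)$ have compact support in $\gamma$ modulo conjugation;
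- if $\mathcal R_L=0$ for all $L\supset M$, then ${}^c\theta_M^{\mathcal E}={}^c\theta_M$.

By descent, ${}^c\theta_M$ preserves cuspidality. By descent and induction, $\eta_M={}^c\theta^{\mathcal E}_M-{}^c\theta_M$ takes cuspidal values.

**(L5)** ([LTF, 6.6].) The local trace formula says that

$$\Lambda^G(f,f')=\sum_M w(M)(-1)^{\dim\mathcal A_M^G}\int_{\tilde M_{\rm ell}/\sim}\ \sum_{L_1,L_2}d_M^G(L_1,L_2)\,\overline{I_M^{L_1}(\gamma,f_{L_1})}\,I_M^{L_2}(\gamma,f'_{L_2})\,d\gamma$$

is, for fixed $f$, a finite sum of integrals over $i\mathcal A^*_{G,F}$ of tempered characters evaluated at $f'$. The pairing on $\tilde M_{\rm ell}/\sim$ is the sum of the stable pairings of the elliptic data $M'$, with coefficients $i(\tilde M,M')$ [I, 4.17].

**(L6)** ([I, 2.7 and §7].) The group $G_\sharp=G/Z(G)^\theta$ multiplies transfer factors by characters, which are automorphic in the global case. Complex conjugation exchanges the transfer factors for $\omega$ and $\omega^{-1}$.

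### 2.4 Global results

Let $V\supset V_{\rm ram}$ be finite, with unit functions outside $V$. Put

$$I^{\mathcal E}=\sum_{G'}i(\tilde G,G')S^{G'},\qquad D=I^{\mathcal E}-I,\qquad D_{\rm disc}=I^{\mathcal E}_{\rm disc}-I_{\rm disc}.$$

For a principal triple, $S$ and $S_{\rm disc}$ are defined by $D=D_{\rm disc}=0$. The distribution $S$ is stable [VII, 3.4]; the stability of $S_{\rm disc}$ is still to be proved.

**(G1)** ([VI, 6.11], [VII, 3.3–3.5].) The distribution $D(f)$ is the sum, over $\tilde L$ with weight $w(L)$ and over semisimple stable classes $\mathcal O$, of

$$\sum_{L'}i(\tilde L,L')\,I_L^{\mathcal E}(L',SA^{L'}(\mathcal O),f)-I_L(A^L(\mathcal O),f).$$

The coefficient $A^L(\mathcal O)$ is the transfer of $\sum i(\tilde L,L')SA^{L'}(\mathcal O)$, except possibly when $L=G$ and $\mathcal O$ belongs to a finite set of non-regular *exceptional* classes. These occur only for certain simply connected $G\ne1$ with $\omega=1$ [III, 6.3].

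**(G2)** ([VI, 6.6].) If $M'$ is not a relevant datum of a Levi subspace of $\tilde G$, then

$$\sum_s i_{M'}(\tilde G,G'(s))\,S_{M'}^{G'(s)}(\delta,f^{G'(s)})=0.$$

**(G3)** ([LW, 14.3], [A1, §3], [Mü], [MüW].) Let $\pi^M_\nu(c)$ be the part of $I_{\rm disc}^M$ with infinitesimal character $\nu$ and Hecke eigenvalues $c$. It is a combination of unitary representations, and

$$J^G(f)=\sum_M w(M)\sum_{\nu,c}\int_{i\mathcal A_M^*}\sum_{L\supset M}r_M^L(c_\lambda)\,J_L^G(\operatorname{Ind}_M^L\pi^M_\nu(c)_\lambda,f)\,d\lambda .$$

The sum over $\nu,c$ and the integral converge absolutely. So does the expansion of $I_{\rm disc}$ into irreducible characters. For given $K$-types and level, the $\nu$ form a locally finite set with bounded real parts, and each has finitely many constituents.

**(G4)** Transfer respects infinitesimal characters [I, 2.8] and spherical Hecke algebras [LMW].

### 2.5 Combinatorial identities

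The *splitting product* of local families $A_v$ is

$$\sum_{(L^v)}d\big(M,(L^v)\big)\bigotimes_v A^{L^v}_{M_v}(f_{v,L^v}).$$

For stable families one uses the coefficients $e$ in place of $d$. If $L^v=G_v$ in a non-zero term, then $M_v$ has the same corank as $M$, and $L^w=M_w$ for $w\neq v$.

**(C1)** For families satisfying descent, the splitting product commutes with $*$ ([II, 1.7(5)], [VI, §1]).

**(C2)** For relevant $M'$, the sum $\sum_s i_{M'}(\tilde G,G'(s))(\cdots)$ of stable splitting products is the splitting product of the corresponding local sums [VI, 4.2, 4.5]. Also $i_{M'}(\tilde G,G'(s))=i_{M'}(\tilde L,L'(s))\,i_{L'(s)}(\tilde G,G'(s))$.

**(C3)** For any function $X$ invariant under isomorphisms [VI, 6.5],

$$\sum_{G'}i(\tilde G,G')\sum_{M'\subset G'}w(M')X(G',M')=\sum_{M'}\iota(M')\sum_s i_{M'}(\tilde G,G'(s))\,X(G'(s),M').$$

On the right, $M'$ runs over the elliptic data of the dual Levi subspaces, relevant or not, and $\iota(M')=w(M)\,i(\tilde M,M')$ in the relevant case.

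## 3. Translated functions and the local trace formula

### 3.1 A generic twist

Let $F$ be $p$-adic and $\tilde M\ne\tilde G$. Let $M^\flat$ be the split torus whose character group is $X^*(M)^{\Gamma,\theta}$, and let $\Xi$ be the group of unitary characters of $M^\flat(F)$. After choosing a base point, each $\chi\in\Xi$ is a function on $\tilde M(F)$ that is constant on stable classes.

Let $a$ be the value at a uniformiser of a non-trivial cocharacter of $A_{\tilde M}\cap G_{\rm der}$. For $\psi\in I_{\rm cusp}(\tilde M)$ put

$$\psi_n(\gamma)=\psi(a^{-n}\gamma),\qquad f_n=\Phi_M(\chi\psi_n).$$

Call a subset of $\Xi$ *thin* if it is a finite union of cosets of subgroups of infinite index. By B. H. Neumann's lemma, $\Xi$ is not thin.

**Lemma 1.** *For $\chi$ outside a thin set, the following holds. For every irreducible unitary $\omega$-representation $\pi$ there is $z$ with $|z|=1$ and*

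$$\operatorname{tr}\pi(f_n)=z^n\operatorname{tr}\pi(f_0)\qquad(n\in\mathbb Z).$$

*The number $z$ is unchanged when $\pi$ is twisted by a unitary unramified character trivial on $a$.*

The traces of the $\psi_n$ are supported on a fixed finite set $\Omega$ of Bernstein components of $M(F)$. Those of $\chi\psi_n$ are supported on $\chi^{-1}\Omega$. We first arrange:

(1) Two cuspidal pairs in $\chi^{-1}\Omega$ that are conjugate under $G(F)$ are conjugate under $M(F)$.

Represent $\Omega$ by semistandard pairs $(M_i,\sigma_i)$. Suppose that a Weyl element $g$ carries an unramified twist of $\sigma_i\chi^{-1}$ to an unramified twist of $\sigma_j\chi^{-1}$. Comparing central characters shows that $g\chi/\chi$ has a prescribed restriction to the maximal compact subgroup of $A_{M_j}(F)$.

This restriction is a homomorphism in $\chi$. If $g\notin W^M$, then $g$ moves some element of $X^*(M^\flat)$, so the homomorphism has infinite image. There are finitely many $(i,j,g)$, so (1) holds outside a thin set.

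Now expand $\pi$ into induced elliptic characters, all having the cuspidal support of $\pi$. By (L1), $\operatorname{tr}\pi(f_n)$ is a combination of terms

$$\operatorname{tr}\tau(\chi\psi_n)=\big(\chi(a)\,\omega_\tau(a)\big)^n\operatorname{tr}\tau(\chi\psi).$$

Here $\omega_\tau$ is the central character, and only those $\tau$ supported in $\chi^{-1}\Omega$ matter. By (1) these all have the same cuspidal support in $M$, hence the same $\omega_\tau(a)$.

Since $\pi$ is Hermitian, this cuspidal support is $G(F)$-conjugate to its Hermitian dual, which lies in the same Bernstein component. By (1) the two are $M(F)$-conjugate. Thus $|\omega_\tau(a)|=1$. ∎

### 3.2 Almost periodicity

**Proposition 2.** *Take finitely many iterated data $H$, over $F$ or over a number field having $F$ as a completion. Let $X$ be a linear combination of distributions $I^H_{\rm disc}(f^H)$, with the other components of $f$ fixed, or of distributions $\Lambda^H(h^H,f^H)$. For $\chi$ outside a thin set, independent of $h$ and of the other components,*

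$$X(f_n)\to0\ \text{ as } n\to+\infty\quad\Longrightarrow\quad X(f_0)=0 .$$

By (L1), a transfer of $\Phi_M(\psi)$ to $G'$ is a linear combination of elements $\Phi_{M'}((w\psi)^{M'})$. Here $M'$ runs over the Levi subspaces of $G'$ that are elliptic data of $\tilde M$.

Transfer from $\tilde M$ to $M'$ commutes with multiplication by $\chi$. It commutes with central translation up to a unitary character. An element of the Weyl group of $G'$ that fixes $X^*(M^\flat)$ lies in $M'$, so the proof of Lemma 1 applies on $G'$. The same holds after iteration.

The integrations over $i\mathcal A_G^*$ do not affect the numbers $z$, because $H_G(a)=0$. Hence (G3) or (L5) gives

$$X(f_n)=\sum_j c_jz_j^n,\qquad |z_j|=1,\qquad \sum_j|c_j|<\infty .$$

For $|z|=1$, the mean value of $z^{-n}X(f_n)$ is $\sum_{z_j=z}c_j$. If $X(f_n)\to0$, all these sums vanish. ∎

### 3.3 Recollection on $\kappa$-orbital integrals

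Let $F$ be local or global, and let $\gamma\in\tilde M(F)$ be regular and elliptic in $\tilde M$. Let $T$ be the centraliser of $G_\gamma$. A *parameter* is a pair

$$\kappa=(x,s),\qquad x\in Z^1(W_F,\hat T/\hat T^{\hat\theta,0}),\quad s\in\hat T,$$

such that $(1-\hat\theta)x\cdot(\partial s)^{-1}$ takes values in $Z(\hat G)$ and represents $\mathbf a$. Two parameters are identified if they differ by $(\partial t,(1-\hat\theta)t\cdot z)$, with $t\in\hat T$ and $z\in Z(\hat M)\hat T^{\Gamma,0}$.

Parameters classify the pairs $(M',\delta)$ with $\delta$ a norm of $\gamma$. For an $\omega$-equivariant function $h$ on the local stable class of $\gamma$, let $h^\kappa(\gamma)$ be its $\kappa$-weighted sum over the rational classes. We use three standard facts [KS, §§6.4, 7.2 and appendices].

- **(P1)** Locally, the forms $h\mapsto h^\kappa(\gamma)$ are a basis of the linear forms on such functions.
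- **(P2)** Globally, the sum of $\prod h_w$ over the rational classes in the stable class, weighted by the usual volumes, is a positive constant times $\sum_\kappa\prod_w h_w^{\kappa}(\gamma)$.
- **(P3)** At an unramified place where $\gamma$ has regular reduction, the $\kappa$-integral of the unit function is $0$ if $\kappa$ is ramified. Otherwise it is positive and independent of $\kappa$.

We abbreviate $(f_M)^\kappa$ to $f^\kappa$, and $\mathcal R_M(\cdot,f)^\kappa$ to $\mathcal R^\kappa(f)$. We say that *locality* holds for $\tilde M$ if there are scalars $\epsilon(\gamma,\kappa)$ with

$$\mathcal R^\kappa(f)(\gamma)=\epsilon(\gamma,\kappa)\,f^\kappa(\gamma)\qquad\text{for all }f.$$

This will be proved in 6.3.

### 3.4 The split case

**Proposition 3.** *Let $F$ be $p$-adic. Assume that $M=T$ is split and that some element of $\tilde T(F)$ preserves a pinning defined over $F$. Assume locality for $\tilde M$, and $\mathcal R_L=0$ for $L\supsetneq M$. If $x$ is the image of an unramified unitary homomorphism $b:W_F\to Z(\hat G)^0$, then $\epsilon(\gamma,\kappa)=0$.*

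*Reduction to $\kappa=1$.* Let $\mu$ be the character of $G(F)$ attached to $b$, and extend it to $\tilde G(F)$ using a base point. Multiplication by $\mu$ identifies the theories for $\omega$ and $\omega\cdot(\mu\circ\theta)/\mu$. It respects $J_M$ and $\phi_M$, hence $I_M$.

The endoscopic data of the two theories correspond by multiplying $\mathcal G'$ by $b^{\pm1}$. In the definition of the transfer factor [I, 2.2], only the cocycle $x$ changes, and the factor is multiplied by the matching power of $\mu$. So $I^{\mathcal E}_M$ is respected too. We may therefore assume $\omega=1$ and $\kappa=1$.

*The scalar is real.* The recursive definitions and (L6) give $\overline{\mathcal R_M(\gamma,f)}=\mathcal R_M(\gamma,\bar f)$. The form $h\mapsto h^1(\gamma)$ is a plain sum. So $\epsilon(\gamma,1)$ is real.

*The scalar is imaginary.* For a principal triple, define $S\Lambda$ by the stable version of the geometric expression in (L5).

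All endoscopic data of Levi subspaces are relevant here, and also for principal triples. Indeed, by Steinberg's theorem their maximal tori transfer to the quasi-split connected centraliser of the pinned element. Applying (C3), (C2) and the equality of pairings in (L5) shows that

$$\Lambda^{\mathcal E}=\sum_{G'}i(\tilde G,G')\,S\Lambda^{G'}$$

is the expression in (L5) with $I^{\mathcal E}$ in place of $I$.

For principal triples this says $\Lambda^{\mathcal E}=\Lambda$. Solving recursively, each $S\Lambda^{G'}$ is a combination of the $\Lambda^H$ of iterated data. Proposition 2 therefore applies to $\Lambda^{\mathcal E}-\Lambda$. By our hypotheses only the Levi $M$ contributes to this difference, so

$$(\Lambda^{\mathcal E}-\Lambda)(f_0,f_n)=c\int\Big(\overline{\mathcal R_M(\gamma',f_0)}\,f_{n,M}(\gamma')+\overline{f_{0,M}(\gamma')}\,\mathcal R_M(\gamma',f_n)\Big)d\gamma',\qquad c\neq0.$$

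Take for $\psi$ the characteristic function of a small stable neighbourhood of $\gamma$. By locality, $\mathcal R_M(\cdot,f_n)=\epsilon(\cdot,1)f_{n,M}$. For large $n$ the supports of $f_{0,M}$ and $f_{n,M}$ are disjoint, so the integral vanishes. For generic $\chi$ it then vanishes at $n=0$, where it is a non-zero multiple of $\operatorname{Re}\epsilon(\gamma,1)$. ∎

## 4. The spectral side of the trace formula

In this section $F$ is a number field.

### 4.1 Separation of infinitesimal characters

**Lemma 4.** *Let $\Pi=\sum_\nu\Pi_\nu$ be $D_{\rm disc}$ or $S_{\rm disc}$. Fix $K$-types, a level and $\nu_0$. There is a multiplier $\alpha$ such that $\Pi(f_{\alpha^k})\to\Pi_{\nu_0}(f)$ as $k\to\infty$. If $\Pi$ is zero, or stable, for every $V$, then so is each component $(\nu,c)$.*

We use multipliers whose transforms are invariant under $\mathcal A_G^*$. Choose $\beta$ with $\hat\beta(\nu_0)=1$. By (G3), $|\hat\beta(\nu)|\le\frac12$ for all but finitely many of the $\nu$ that occur.

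Choose an invariant polynomial $P$ that equals $1$ at $\nu_0$ and vanishes at the other members of this finite set. For large $m$, the transform $\hat\alpha=P\hat\beta^m$ has modulus at most $\frac12$ at every $\nu\ne\nu_0$. Dominated convergence gives the first assertion.

Multipliers preserve the functions with zero stable orbital integrals [IV, 2.3]. Translating $f$ under $\mathfrak A_{\tilde G}$ removes the integral over $i\mathcal A_G^*$ by Fourier inversion. Finitely many $c$ remain, and by (G4) Hecke operators at further places separate them. ∎

### 4.2 The unramified places

Put $Z_M=Z(\hat M)^{\Gamma,\hat\theta,0}$, $Z_G=Z_M\cap Z(\hat G)$ and $Z_{G'}=Z_M\cap Z(\hat G')$. Let $\hat{\mathfrak g}[\alpha]$ be the weight spaces of $Z_M$. The product formula for $(\tilde G,\tilde M)$-families [LW, 2.10.2] gives

$$r_M^G(c)=\sum_B\operatorname{vol}(B)\prod_{\alpha\in B}\rho(\hat{\mathfrak g}[\alpha],c).$$

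Here $B$ runs over the sets of weights that form a basis of $\mathcal A_M^G$. The term $\rho(U,c)$ is half the logarithmic derivative at $0$ of $L^V(t,c,U)/L^V(1+t,c,U)$, and is additive in $U$. With $Z_B=\bigcap_{\alpha\in B}\ker\alpha$, define

$$s_{M'}^{G'}(c')=\sum_B[Z_B:Z_{G'}]^{-1}\operatorname{vol}(B)\prod_{\alpha\in B}\rho(\hat{\mathfrak g}'[\alpha],c').$$

These functions are meromorphic in $\lambda$ by [A2, Proposition 1].

**Lemma 5.** *If $c'$ maps to $c$, then $r_M^G(c)=\sum_s i_{M'}(\tilde G,G'(s))\,s_{M'}^{G'(s)}(c')$.*

We have $Z(\hat M)^{\Gamma,\hat\theta}=Z(\hat G)^{\Gamma,\hat\theta}Z_M$, and for elliptic $G'$ we have $Z(\hat M')^\Gamma=Z(\hat G')^\Gamma Z_M$. So $s$ runs over $\tilde s_{M'}Z_M/Z_G$. The map

$$Z(\hat G')^\Gamma/\big(Z(\hat G')^\Gamma\cap Z(\hat G)\big)\to Z(\hat M')^\Gamma/\big(Z(\hat M')^\Gamma\cap Z(\hat M)\big)$$

is onto, with kernel $Z_{G'}/Z_G$. Hence $i_{M'}(\tilde G,G')=[Z_{G'}:Z_G]^{-1}$.

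For $z\in Z_M$, the space $\hat{\mathfrak g}'(\tilde s_{M'}z)[\alpha]$ is the eigenspace of $\tilde s_{M'}$ on $\hat{\mathfrak g}[\alpha]$ with eigenvalue $\alpha(z)^{-1}$. Since $Z_M/Z_B\simeq(\mathbb C^\times)^B$, additivity gives

$$\prod_{\alpha\in B}\rho(\hat{\mathfrak g}[\alpha],c)=[Z_B:Z_G]^{-1}\sum_{z\in Z_M/Z_G}\ \prod_{\alpha\in B}\rho(\hat{\mathfrak g}'(\tilde s_{M'}z)[\alpha],c').$$

A non-zero term has $G'$ elliptic and $Z_{G'}\subset Z_B$. Factor the index through $Z_{G'}$ and sum over $B$. ∎

### 4.3 A compact variant of the spectral expansion

Let $\Theta$, $S\Theta$ and $\Theta^{\mathcal E}$ be the splitting products over $V$ of ${}^c\theta$ and of its two variants. By (C1), $\phi=\Theta*{}^c\phi$, where ${}^c\phi$ preserves compact support.

Define $\hat\Theta_M(\pi_\lambda,f)$ recursively by $J(\pi_\lambda)=\hat\Theta(\pi_\lambda)*{}^c\phi$. For tempered $\pi$ this is the Fourier transform of $\Theta_M(f)$. It is additive in $\pi$, and meromorphic along each family of induced elliptic characters. So it is the continuation of that Fourier transform, and every linear identity between such maps gives the same identity between their transforms.

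Let $\mathcal T^G$ be the expression in (G3) with $\hat\Theta_L$ in place of $J_L$. Then $J=\mathcal T*{}^c\phi$, which shows inductively that $\mathcal T$ converges absolutely. Also $J=I*\Theta*{}^c\phi$. Therefore

$$\mathcal T=I*\Theta.\tag{1}$$

Call $h\in I_{ac}(\tilde L(F_V))$ *simple* if it is a sum of products $h_v\otimes h^v$ of the following kind. The factor $h^v$ has compact support. The factor $h_v$ is cuspidal and Schwartz, has meromorphic Fourier transform, and has support proper over $\mathcal A_L$.

**Lemma 6.** *If $h$ is simple, then $I^L(h)=\sum_{\nu,c}\int_{i\mathcal A_L^*}\hat h(\pi^L_\nu(c)_\lambda)\,d\lambda$.*

The function $h_v$ sees only the elliptic part of $\pi_v$. This part has unitary central character, so it is tempered. By Fourier inversion the right side is $I^L_{\rm disc}(h)$.

Both $I^L$ and $I^L_{\rm disc}$ are supported on $H_L=0$, so we may cut $h_v$ off and assume that $h$ has compact support. In the splitting formula for $\Theta_M^L(h)$ only $L^v=L_v$ survives. Hence $\Theta_M^L(h)$ is simple, and its transform vanishes on properly induced representations. Now (1) reads

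$$I^L_{\rm disc}(h)+\sum_{M\ne L}w(M)\sum_{\nu,c}\int\hat\Theta^L_M(\pi^M_\nu(c)_\lambda,h)\,d\lambda=I^L(h)+\sum_{M\neq L}w(M)\,I^M(\Theta^L_Mh).$$

The two sums over $M$ agree by induction. ∎

### 4.4 Reduction of the spectral stabilisation

For a principal triple, let $\pi_{\nu,st}^M(c)$ be the components of $S^M_{\rm disc}$. Define $\mathcal S^G$ like $\mathcal T^G$, using $\pi_{\nu,st}^M(c)$, $s_M^L$ and $\widehat{S\Theta}$.

**Proposition 7.** *(i) For a principal triple, $\mathcal S=S*S\Theta$, and the $\pi^G_{\nu,st}(c)$ are stable. (ii) For every triple, $D=D_{\rm disc}$.*

Put $\Psi_{L'}=\sum_s i_{L'}(\tilde G,G'(s))\,S\Theta^{G'(s)}_{L'}(f^{G'(s)})$. By (C3) and (C2),

$$\sum_{G'}i(\tilde G,G')(S*S\Theta)^{G'}(f^{G'})=\sum_{L'}\iota(L')\,S^{L'}(\Psi_{L'}),\tag{1}$$

$$\sum_{G'}i(\tilde G,G')\,\mathcal S^{G'}(f^{G'})=\sum_{M'}\iota(M')\sum_{\nu',c'}\int\sum_{L'\supset M'}i_{M'}(\tilde L,L')\,s_{M'}^{L'}(c'_\lambda)\,\hat\Psi_{L'}\big(\operatorname{Ind}\pi^{M'}_{\nu',st}(c')_\lambda\big)\,d\lambda.\tag{2}$$

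*Relevant terms.* For relevant $L'$, (C2) says that $\Psi_{L'}$ is the transfer of $\Theta^{\mathcal E}_L(f)$. These terms of (1) add up to $I^{\mathcal E}*\Theta^{\mathcal E}$.

In (2), suppose that $L'$ is relevant and $M'$ is not. Then $M'$ fails to be relevant at some place of $V$, by the Hasse principle for parabolic subgroups, and the term vanishes by (L1). By Lemma 5, the other terms with $L'$ relevant add up to $\mathcal T^{\mathcal E}$. This denotes $\mathcal T$ with $\hat\Theta^{\mathcal E}$ in place of $\hat\Theta$ and $I^{M,\mathcal E}_{\rm disc}$ in place of $I^M_{\rm disc}$.

*Proof of (i).* All data are relevant, $\mathcal T^{\mathcal E}=\mathcal T$, and $I^{\mathcal E}*\Theta^{\mathcal E}=I*\Theta$. The computation of (2) is an identity of integrands. It expresses the integrand of $\mathcal S^G$ through those of $\mathcal T^G$ and of smaller groups, and so proves absolute convergence inductively.

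By 4.3(1), the left sides of (1) and (2) agree. By induction, so do their terms with $G'=G$. Thus $\mathcal S^G=(S*S\Theta)^G$, which is stable. The terms of $\mathcal S^G$ with $M\neq G$ are stable, so $S^G_{\rm disc}$ is stable. Now apply Lemma 4.

*Non-relevant terms.* We show that they contribute equally to (1) and (2). Let $N$ be the family of the $\Psi_{L'}$ with $L'$ not relevant. For a family $B$ of stable maps, put

$$(B*N)_{M'}=\sum_{L'}i_{M'}(\tilde L,L')\,B^{L'}_{M'}(N_{L'}).$$

Let $S_\bullet$ denote the stable weighted orbital integrals, and put ${}^cS=S_\bullet*S\Theta$. This is the stable version of $I*\Theta$, so it has compact support in $\delta$ by (L4) and (C1). For non-relevant $M'$, the function

$$\sum_s i_{M'}(\tilde G,G'(s))\,{}^cS_{M'}^{G'(s)}(\delta,f^{G'(s)})=\sum_{L'}i_{M'}(\tilde L,L')\,S^{L'}_{M'}(\delta,\Psi_{L'})$$

therefore has compact support. The relevant $L'$ contribute zero, by (G2) applied to $\tilde L$ and $\Theta_L^{\mathcal E}(f)$. So $S_\bullet*N$ has compact support.

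Solve the triangular system $N=S\Theta*N'$. Then ${}^cS*N'$ has compact support, and by descending induction so does $N'$. By (C3), the non-relevant parts of (1) and (2) are

$$\sum\iota(L')\,(S*S\Theta)^{L'}(N'_{L'})\qquad\text{and}\qquad\sum\iota(L')\,\mathcal S^{L'}(N'_{L'}).$$

They are equal by (i).

*Proof of (ii).* By (i) the left sides of (1) and (2) agree, so $\mathcal T^{\mathcal E}=I^{\mathcal E}*\Theta^{\mathcal E}$. Subtract 4.3(1).

By induction and (L4), the difference $h_M=\Theta_M^{\mathcal E}(f)-\Theta_M(f)$ is a sum of terms $\eta_{M_v}(f_v)\otimes f^v_M$. So it is simple. Using the theorem for proper Levi subspaces, we obtain

$$D_{\rm disc}(f)+\sum_{M\ne G}w(M)\sum_{\nu,c}\int\hat h_M(\pi^M_\nu(c)_\lambda)\,d\lambda=D(f)+\sum_{M\ne G}w(M)\,I^M(h_M).$$

Lemma 6 finishes the proof. ∎

## 5. Digression: the action of the adjoint group

**Lemma 8.** *Let $F$ be $p$-adic, let $G\ne1$ be split and simply connected, and let $\omega=1$. Let $\tilde K$ be hyperspecial. The average $h$ of the conjugates of $1_{\tilde K}$ under $G_\sharp(F)/G(F)$ has trace zero on every elliptic representation.*

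Suppose that $\operatorname{tr}\tau(h)\neq0$ with $\tau$ elliptic. Then $\tau$ is built from a principal series with unitary unramified character $\xi$ of the split torus $T$, and from an element $n\in\tilde G(F)$ that normalises $T$ and fixes $\xi$.

Let $\vartheta\in W\theta$ be the action of $n$. Ellipticity [LTF, 2.11] says that $\vartheta$ has no non-zero fixed vector, and that $\xi\circ\alpha^\vee\neq1$ for every root $\alpha$.

Conjugation by $t\in T_\sharp(F)$ fixes $T$ and replaces $n$ by $(tnt^{-1}n^{-1})n$. So it multiplies the character of $\tau$ by $\xi(tnt^{-1}n^{-1})^{\pm1}$. Since $h$ is invariant, $\xi$ is trivial on $(1-\vartheta)T_\sharp(F)$.

Let $P$ and $Q$ be the weight and root lattices, and represent $\xi$ by $y\in P\otimes\mathbb R$ modulo $P$. We have shown that

$$(1-\vartheta)y\in X^*(T_\sharp)=Q+(1-\vartheta)P .$$

After changing $y$ by an element of $P$, we have $(1-\vartheta)y\in Q$. So some element of $(Q\rtimes W)\theta$ with linear part $\vartheta$ fixes $y$.

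No $\langle y,\alpha^\vee\rangle$ is an integer, so $y$ lies inside an alcove, and this element stabilises that alcove. The group $Q\rtimes W$ is simply transitive on alcoves, and $\theta$ stabilises the fundamental one. Hence $\vartheta$ is conjugate to $\theta$. But $\theta$ fixes the sum of the positive roots, a contradiction. ∎

## 6. End of the local geometric stabilisation

**Theorem 9.** *Over every local field, $\mathcal R_M(\gamma,f)=0$ for regular $\gamma$.*

We treat together all non-principal triples with a given $\dim G_{SC}$, by induction on the corank $r$ of $\tilde M$. The case $r=0$ is trivial. In this section (G1) is used for $\tilde G$ only at regular classes. Their centralisers are tori, so the finer ordering of triples in [VI, 5.8] plays no part.

By (L3) we may assume $\gamma$ elliptic. We shall use the following lemma, proved in §8.

**Lemma 10.** *Let $F_0$ be local, let $\tilde T\subset\tilde M$ be an elliptic maximal twisted torus, and let $\kappa_0$ be a parameter. Let $E_0/F_0$ be a sufficiently large finite Galois extension. For a dense set of $\gamma\in\tilde T(F_0)$, the data are the localisation at a place $v_0$ of data $(G,\tilde G,\mathbf a,\tilde M,\gamma,\kappa)$ over a number field $F$. The torus $T$ splits over a Galois extension $E$ with $E\otimes F_{v_0}=E_0$.*

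*If $F_0=\mathbb C$, one can take $F=\mathbb Q(i)$. If $F_0$ is $p$-adic, $x|_{W_{E_0}}$ is the image of an unramified unitary homomorphism into $Z(\hat G)^0$.*

### 6.1 Setting

Fix global data with $\tilde M$ of corank $r$ and $\gamma$ elliptic in $\tilde M$. Let $E/F$ be a Galois extension splitting $T$. Call a place $w$ *full* if $E\otimes F_w$ is a field. At a full place, $A_{\tilde M}$, $W(M)$ and $\mathcal P(\tilde M)$ are the same as over $F$, and $\gamma$ is elliptic.

Assume that there are three full finite places $u,u_1,u_2$. Call $V$ *large* if it contains these places, $V_{\rm ram}$, and the places where $E$ or $\kappa$ ramifies or $\gamma$ lacks regular reduction.

Let $\mathcal R_v=\mathcal R_{M_v}$ if $M_v$ has corank $r$, and $\mathcal R_v=0$ otherwise. Take $f_{u_1}$ and $f_{u_2}$ supported on regular conjugates of elliptic elements of $\tilde M$.

**Lemma 11.** *Up to a positive constant, $D(f)=\sum_{v\in V}D_v(f)$, where*

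$$D_v(f)=\sum_{\gamma'}\operatorname{vol}(\gamma')\,\mathcal R_v(\gamma',f_v)\prod_{w\ne v}f_{w,M}(\gamma')$$

*and $\gamma'$ runs over the regular elliptic conjugacy classes of $\tilde M(F)$.*

In (G1), the term $L=G$ vanishes because $f_{u_1}$ has regular support. For $L\ne G$, apply the splitting formulas. The terms in which every $L^v$ is proper cancel by induction.

Each remaining term has $L^v=G_v$ at one place $v$, and ordinary orbital integrals of $f_{w,L}$ at all others. One of $u_1,u_2$ differs from $v$. That place forces $\mathcal O$ to be regular and $L$ to have corank at most $r$.

If the corank is smaller than $r$, the term vanishes by the induction on $r$. If it equals $r$, then $\mathcal O$ is elliptic in $\tilde L$, and $\tilde L$ is conjugate to $\tilde M$ at a full place. Rational parabolic subspaces that are geometrically conjugate are rationally conjugate, so $\tilde L$ and $\tilde M$ are conjugate over $F$. At regular elliptic classes, $A^M(\mathcal O)$ is given by the usual volumes. ∎

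### 6.2 Translation on the geometric side

At $u$ take $\Phi_M(\chi\psi_n)$. Here $\psi$ is supported in a small neighbourhood of the stable class of $\gamma$, disjoint from its $W(M)$-translates. Fix the other components, and write $f_n$ for the resulting global function.

**Lemma 12.** *(i) If $v\ne u$, then $D_v(f_n)\to0$.*

*(ii) The classes contributing to the $D_u(f_n)$ and to the $D_v(f_0)$ lie in a finite set. This set is independent of $n$ and $\chi$, and can be kept when the supports shrink.*

Suppose that $\gamma'$ contributes to $D_v(f_n)$. At $v$ it is elliptic, and $H_{G_v}(\gamma')$ is bounded. So, up to conjugation, $\gamma'_v$ lies in $A_{\tilde M}(F_v)$ times a fixed compact set.

At a place $w\neq u,v$ it lies in a fixed compact set. If $v\neq u$, then $\gamma'_u$ lies in $\sigma(a)^n$ times a fixed compact set, for some $\sigma\in W(M)$. Finally, $H_M(\gamma')=0$ adelically.

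If $v=u$ or $n=0$, these conditions confine $\gamma'$ to the conjugates of a fixed compact subset of $\tilde M(\mathbb A)$. Only finitely many rational semisimple classes meet them. This proves (ii).

Now let $v\ne u$. The quotient $A_{\tilde M}(\mathbb A)^1/A_{\tilde M}(F)$ is compact. Hence $\gamma'=z\gamma_1$, with $z\in A_{\tilde M}(F)$ and $\gamma_1$ in a finite set independent of $n$.

For given $n$, $\sigma$ and $\gamma_1$, the ratio of two admissible $z$ lies in a fixed compact subset of $A_{\tilde M}(\mathbb A)$. So the number of terms is bounded. The volumes and the products $\prod_{w\ne v}f_{w,M}(z\gamma_1)$ are bounded too. Moreover $|H_M(z_v)|\to\infty$ uniformly with $n$.

It remains to show that $\mathcal R_v(z\gamma_1,f_v)\to0$. By the induction on $r$ and (L4),

$$(I^{\mathcal E}*{}^c\theta^{\mathcal E})_M-(I*{}^c\theta)_M=\mathcal R_M+\eta_M .$$

The left side has compact support. The function $\eta_M(f_v)$ is cuspidal and has fixed level or $K$-types. So its orbital integral at $z\gamma_1$ is a bounded combination of finitely many of its Fourier coefficients at $H_M(z\gamma_1)$. These tend to $0$ because $\eta_M(f_v)$ is Schwartz. ∎

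Shrink the supports of $f_{u_1}$ and $f_{u_2}$ around the stable class of $\gamma$, keeping their orbital integrals on that class. Within the finite set of (ii), only the $W(M)$-translates of this stable class then contribute, and they contribute equally. By (P2),

$$D_v(f)=c\sum_{\kappa'}\mathcal R_v^{\kappa'}(f_v)\prod_{w\ne v}f_w^{\kappa'},\qquad c>0,\tag{1}$$

with everything evaluated at $\gamma$. This holds for $f=f_0$, and for $f=f_n$ when $v=u$.

Now choose $\chi$ generic. By Proposition 7, $D=D_{\rm disc}$, which is a combination of the $I^H_{\rm disc}$ of iterated data. Proposition 2 and Lemma 12 give

$$D_u(f_n)\to0\quad\Longrightarrow\quad D(f_0)=0.\tag{2}$$

### 6.3 Locality

**Proposition 13.** *Locality holds in corank $r$ over every local field.*

We must show that $f^\kappa(\gamma)=0$ implies $\mathcal R^\kappa(f)(\gamma)=0$. Equivalently, the two linear forms are proportional. This is a closed condition on $\gamma$, so by Lemma 10 we may assume that the data are global, with our place $v_0$.

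We need three full finite places other than $v_0$. If $v_0$ is archimedean, the Galois group is cyclic and Chebotarev's theorem provides them. Otherwise, replace $F$ by an extension of degree $4$ in which $v_0$ splits completely. Let $V_0\ni v_0$ be large.

*Isolating $\kappa$.* Let $\kappa'=(x',s')$ be another global parameter. On $W_E$, the ratio $x'/x$ is a homomorphism into the finite group $\hat T^{\hat\theta}/\hat T^{\hat\theta,0}$. Only finitely many such homomorphisms are unramified outside $V_0$. Choose a finite set $S$ of places outside $V_0$, split in $E$, such that each non-trivial one is non-trivial above some place of $S$. We claim:

(1) If $\kappa'$ is unramified outside $V_0\cup S$, and agrees with $\kappa$ on $S$ and at one full place, then $\kappa'=\kappa$.

Indeed $x'/x$ is trivial on $W_E$, so $\kappa'/\kappa$ comes from $\operatorname{Gal}(E/F)$. This is also the Galois group at the full place, where $\kappa'/\kappa$ is trivial.

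Let $w\in S$. The torus $T^\theta/Z(G)^\theta$ is split, so $(T/Z(G)^\theta)(F_w)$ maps onto $(T/T^\theta)(F_w)$. It acts by conjugation on $\tilde G$ and $\tilde M$. It transforms the $\kappa'$-integral by the character attached to $x'_w$, and this character determines $\kappa'_w$.

Choose $f_w$ to be an eigenvector for this action with $f_w^\kappa\ne0$. By transport of structure and (L6), $\mathcal R_w(f_w)$ is an eigenvector for the same character. Thus $f_w^{\kappa'}$ and $\mathcal R_w^{\kappa'}(f_w)$ both vanish unless $\kappa'_w=\kappa_w$.

At $u_1$ and $u_2$, use (P1) to arrange that $f_{u_i}^{\kappa'}\neq0$ exactly when $\kappa'_{u_i}=\kappa_{u_i}$. At the remaining places of $V_0\setminus\{v_0\}$, require only $f_w^\kappa\ne0$. Take $V=V_0\cup S$. By (P3) and (1), only $\kappa'=\kappa$ survives in 6.2(1), for every $v$.

*Conclusion.* Suppose that $f_{v_0}^\kappa(\gamma)=0$. Then $D_u(f_n)=0$ for all $n$, so $D(f_0)=0$ by 6.2(2). Also $D_v(f_0)=0$ for $v\ne v_0$. Hence $D_{v_0}(f_0)=0$, and this is a non-zero multiple of $\mathcal R^\kappa(f_{v_0})(\gamma)$. ∎

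### 6.4 The product formula

Put $\epsilon_v=\epsilon(\gamma,\kappa_v)$ if $M_v$ has corank $r$ and $\gamma$ is elliptic at $v$. Otherwise put $\epsilon_v=0$.

**Proposition 14.** *In the setting of 6.1, $\sum_{v\in V}\epsilon_v=0$ for every large $V$.*

For large $n$, the constant term of $\Phi_M(\chi\psi_n)$ vanishes on the finitely many stable classes of Lemma 12(ii). By locality at $u$, $D_u(f_n)=0$. So $D(f_0)=0$.

At every $w\in V$, choose $f_w$ with $f_w^{\kappa'}=0$ unless $\kappa'_w=\kappa_w$, and with $f_w^\kappa\ne0$. By 6.2(1) and locality,

$$\Big(\sum_{v\in V}\epsilon_v\Big)\prod_{w\in V}f_w^\kappa\cdot\sum_{\kappa'}\prod_{w\notin V}f_w^{\kappa'}=0,$$

where $\kappa'$ runs over the parameters that agree with $\kappa$ on $V$. The last sum is positive by (P3). ∎

### 6.5 Proof of Theorem 9

By (P1) and continuity, it suffices to prove $\epsilon_{v_0}=0$ for the global data of Lemma 10.

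*The $p$-adic case.* Take $E_0$ so large that $d=[E:F]\ge3$. If $M=T$, also require that $\tilde T(E_0)$ contain an element preserving a pinning defined over $E_0$.

Let $S$ be a finite set of places containing $v_0$, at least three finite places, $V_{\rm ram}$, and the places that are bad for $E$, $\kappa$ or $\gamma$. Also include every place of residual characteristic at most $N(G)\,d\,[F:\mathbb Q]+1$, with $N(G)$ as in [VI, 1.1]. Then, in any extension of degree $d$, the places above $S$ contain $V_{\rm ram}$.

By weak approximation and Krasner's lemma there is a field $F'$ of degree $d$ over $F$ with

$$F'\otimes F_{v_0}=F_{v_0}^{\,d},\qquad F'\otimes F_v\simeq E\otimes F_v\quad(v\in S\setminus\{v_0\}).$$

The $d$ places above $v_0$ are full for $EF'/F'$. Proposition 14 over $F'$ gives

$$d\,\epsilon_{v_0}+\Sigma=0,$$

where $\Sigma$ is the sum over the places above $S\setminus\{v_0\}$. The torus $T$ is split at all of these.

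If $\dim T^{\theta,0}/Z(G)^{\theta,0}>r$, every term of $\Sigma$ is zero by definition, and we are done. Otherwise $M=T$, and it still has corank $r$ over $E$. Proposition 14 over $E$, where all places are full, gives

$$\epsilon_{E_0}+\Sigma=0$$

with the same $\Sigma$. By Proposition 3, $\epsilon_{E_0}=0$. So $\epsilon_{v_0}=0$.

*The complex case.* Take $F=\mathbb Q(i)$. All places are full, and there is only one archimedean place. The finite places contribute zero, so Proposition 14 gives $\epsilon_{v_0}=0$.

*The real case.* Pass to a quadratic extension in which $v_0$ splits and every other archimedean place becomes complex. Chebotarev's theorem provides full finite places. Proposition 14 and the two previous cases give $2\epsilon_{v_0}=0$. ∎

## 7. Stabilisation of the trace formula

### 7.1 Spectral stabilisation

**Theorem 15.** *For every triple over a number field and every $f$,*

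$$I_{\rm disc}(\omega,f)=\sum_{G'}i(\tilde G,G')\,S_{\rm disc}^{G'}(f^{G'}),$$

*and the $S^{G'}_{\rm disc}$ are stable. More precisely, for every $V\supset V_{\rm ram}$, every $\nu$ and every $c$,*

$$\pi^G_\nu(c)=\sum_{G'}i(\tilde G,G')\sum_{\nu'\mapsto\nu,\ c'\mapsto c}\operatorname{transfer}\big(\pi^{G'}_{\nu',st}(c')\big),$$

*where $G'$ runs over the relevant elliptic data unramified outside $V$.*

Stability is Proposition 7(i). By Lemma 4 it suffices to prove $D_{\rm disc}=0$. We have $D_{\rm disc}=D$ by Proposition 7(ii).

By Theorem 9, (L3) and (G1), $D$ is a combination of orbital integrals whose semisimple parts lie in the exceptional classes. If there are no such classes, we are done. So assume that $G\neq1$ is simply connected and $\omega=1$.

*Non-elliptic components.* Fix a finite place $v\in V$, the component $f^v$, a proper Levi subspace $\tilde L$ of $\tilde G_v$, and $\psi\in I_{\rm cusp}(\tilde L)$. Put $h_n=\Phi_L(\psi_n)$, with $a$ as in 3.1.

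For every multiplier $\alpha$, the sequence $D(f^v_\alpha\otimes h_n)$ lies in one finite-dimensional space, spanned by exceptional orbital integrals of $h_n$. By (L2) and the Riemann–Lebesgue lemma, the sequences in this space tend to $0$ as $n\to\pm\infty$.

By Lemma 4, the sequence $D_{{\rm disc},\nu}(f^v\otimes h_n)$ lies in the same space. It is a finite sum $\sum c_jz_j^n$ with $z_j\in\mathbb C^\times$, so it vanishes. By (L1), this proves:

(1) $D_{\rm disc}(f^v\otimes h)=0$ whenever $h$ has trace zero on all elliptic representations.

*Averaging.* The distribution $D_{\rm disc}$ does not depend on $V$. By transport of structure and (L6), it is invariant under $G_\sharp(F)$. So for a given $f$, the function $g\mapsto D_{\rm disc}({}^gf)$ factors through a finite quotient of the compact abelian group

$$G_\sharp(\mathbb A)/G_\sharp(F)G(\mathbb A).$$

The characters of this quotient come from classes in $H^1(W_F,Z(\hat G_\sharp))$, and $Z(\hat G_\sharp)$ is finite. They are therefore trivial at every place that splits completely in a suitable finite extension.

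Choose such a place $v\notin V_{\rm ram}$ at which $G$ is split and $f_v=1_{\tilde K_v}$. Then $D_{\rm disc}(f)=D_{\rm disc}(f^v\otimes h)$, where $h$ is the average in Lemma 8. This vanishes by (1). ∎

**Remark.** Chapters III, V and VII rely on Arthur's untwisted theorem [A3], in whose last step [X, 8.1] points out and repairs a gap. The argument above also repairs it. When $G$ is not a torus, take the central classes as the exceptional ones, use $G_{\rm ad}$ for $G_\sharp$, restrict $\xi$ to $T_{SC}$ in Lemma 8, and use multipliers supported on the derived group.

### 7.2 Verification of the induction hypotheses

The local theorem is Theorem 9, extended to singular elements by (L3) and to functions that are not $K$-finite by continuity. The spectral assertions are Proposition 7(i) and Theorem 15.

Finally, $D=D_{\rm disc}=0$, and $D$ is the sum of the terms of (G1) attached to the exceptional classes. These terms have disjoint supports, so each vanishes. This is the equality of coefficients left open in [VII, 3.5]. By [VII, 3.7], the induction is complete.

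## 8. Proof of Lemma 10

**The extension $E_0$.** Let $\hat U$ be the group of $y\in\hat T/\hat T^{\hat\theta,0}$ with $(1-\hat\theta)y\in Z(\hat G)$. Its identity component $\hat U^0$ is the image of $Z(\hat G)^0$.

Over a splitting field of $T$, the cocycle $x$ becomes a unitary homomorphism into $\hat U$. After a further finite extension it takes values in $\hat U^0$. In the $p$-adic case it also becomes unramified, since its restriction to inertia has finite image. Let $E_0/F_0$ be Galois and large enough for this. Then $x$ factors through $W_{E_0/F_0}$.

**The algebraic data.** By [KR, §2], $(G,\tilde G,\tilde M)$ descends to a number field inside $F_0$. Let $k$ be the algebraic closure of $\mathbb Q$ in $F_0$. It has the same absolute Galois group as $F_0$, and the $k$-points of a smooth variety are dense in its $F_0$-points.

After conjugation, $\tilde T$ is therefore defined over $k$, and we take $\gamma\in\tilde T(k)$. A sufficiently large number field $F\subset k$ carries all the data. It also has a Galois extension $E$ that splits $T$ and satisfies $E\otimes F_{v_0}=E_0$. Put $\Gamma=\operatorname{Gal}(E/F)=\operatorname{Gal}(E_0/F_0)$.

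If $F_0=\mathbb C$, then $\tilde G=G\theta$ with $\theta$ preserving a pinning. These data descend to $\mathbb Q(i)$, and $\tilde T(\mathbb Q(i))$ is dense in $\tilde T(\mathbb C)$.

**The parameter.** Let $C_E$ be the idele class group, and put $Y=X^*(\hat U^0)$. The restriction of $x$ to $E_0^\times$ is $\Gamma$-equivariant, so it is a unitary character of the coinvariants $(Y\otimes E_0^\times)_\Gamma$. We claim that

$$(Y\otimes E_0^\times)_\Gamma\longrightarrow(Y\otimes C_E)_\Gamma$$

is a closed embedding.

The map on invariants is a closed embedding, because $E_0^\times$ is closed in $C_E$. The norm maps from coinvariants to invariants are proper, and their kernels are the finite groups $\hat H^{-1}$. By the Tate–Nakayama theorem, both kernels are identified with $\hat H^{-3}(\Gamma,Y)$. These identifications are compatible, because the decomposition group at $v_0$ is all of $\Gamma$. This proves the claim.

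By Pontryagin duality, $x|_{E_0^\times}$ extends to an equivariant unitary homomorphism $\tilde x:C_E\to\hat U^0$. We have $W_{E/F}=C_E\,W_{E_0/F_0}$, and the two factors meet in $E_0^\times$. So the formula

$$x(cw)=\tilde x(c)\,x(w)$$

defines a global cocycle. The cocycle $(1-\hat\theta)x\cdot(\partial s)^{-1}$ still takes values in $Z(\hat G)$. Its class $\mathbf a$ has unitary character and the required localisation, and $\kappa=(x,s)$ is the desired parameter. ∎

## References

[MW] C. Mœglin, J.-L. Waldspurger, *Stabilisation de la formule des traces tordue*, Progress in Mathematics 316–317, 2016. Its chapters are cited as [I]–[XI]. Section numbers follow the arXiv versions, except for [I, §7]. Chapter X is arXiv:1412.2981.

[LTF] C. Mœglin, J.-L. Waldspurger, *La formule des traces locale tordue*, Mem. Amer. Math. Soc. 251 (2018).

[A1] J. Arthur, A stable trace formula I, *J. Inst. Math. Jussieu* 1 (2002).

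[A2] J. Arthur, Endoscopic $L$-functions and a combinatorial identity, *Canad. J. Math.* 51 (1999).

[A3] J. Arthur, A stable trace formula III, *Ann. of Math.* 158 (2003).

[AC] J. Arthur, L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120, 1989.

[C] L. Clozel, The fundamental lemma for stable base change, *Duke Math. J.* 61 (1990).

[F] Y. Flicker, Regular trace formula and base change for $GL(n)$, *Ann. Inst. Fourier* 40 (1990).

[HD] C. Halleck-Dubé, The weighted fundamental lemma for non-split groups, arXiv:2611.26750.

[KR] R. Kottwitz, J. Rogawski, The distributions in the invariant trace formula are supported on characters, *Canad. J. Math.* 52 (2000).

[KS] R. Kottwitz, D. Shelstad, *Foundations of twisted endoscopy*, Astérisque 255 (1999).

[L] J.-P. Labesse, Fonctions élémentaires et lemme fondamental pour le changement de base stable, *Duke Math. J.* 61 (1990).

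[LMW] B. Lemaire, C. Mœglin, J.-L. Waldspurger, Le lemme fondamental pour l'endoscopie tordue : réduction aux éléments unités, *Ann. Sci. Éc. Norm. Supér.* 51 (2018).

[LW] J.-P. Labesse, J.-L. Waldspurger, *La formule des traces tordue d'après le Friday Morning Seminar*, CRM Monograph Series 31, 2013.

[Mü] W. Müller, The trace class conjecture in the theory of automorphic forms, *Ann. of Math.* 130 (1989).

[MüW] W. Müller, S. Wakatsuki, On the absolute convergence of the spectral side of the twisted trace formula, arXiv:2607.18870.
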